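# A short proof of tightness and the large deviation exponent for the steady-state $GI/GI/n$ queue in the Halfin–Whitt regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gamarnik and Goldberg proved that the steady-state queue length of the FCFS $GI/GI/n$ queue, divided by $n^{1/2}$, is tight in the Halfin–Whitt regime. They also bounded its large deviation exponent and showed that the bound is exact for Poisson arrivals. We give a short, self-contained proof of these results that needs only second moments. A single union bound over the times $j^{3/2}$ gives both tightness and the sharp exponent, with no functional limit theorem and no Gaussian process theory. One further coupling shows that the exponent is exact for every renewal arrival process with finite variance, as they conjectured.

## 1. Introduction

A system with many servers can run close to full utilization and still serve a positive fraction of its jobs without delay. Halfin and Whitt [7] identified the scaling under which this happens: with $n$ servers, the traffic intensity is $1-Bn^{-1/2}$ for a fixed $B>0$. For exponential processing times they showed that the steady-state queue length is of order $n^{1/2}$. Gamarnik and Momčilović [6] treated processing times with finite support. They found that the limiting tail decays at rate $2B/(c_A^2+c_S^2)$, where $c_A^2$ and $c_S^2$ are the squared coefficients of variation of the inter-arrival and processing times, and they conjectured the same rate in general.

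Under $2+\varepsilon$ moments, Gamarnik and Goldberg [5] proved tightness, the conjectured upper bound on the tail, and the matching lower bound for Poisson arrivals. They first bound the queue by the supremum of a difference of renewal processes. Tightness then comes from higher-moment estimates for pooled renewal processes, a chaining inequality and a theorem of Szczotka. The exponent comes from functional central limit theorems and a large deviation theorem for Gaussian suprema.

Later work has used the same comparison. Li and Goldberg obtained explicit bounds for all $n$ [11], and tightness when processing times have only $1+\varepsilon$ moments [12], through a detailed analysis of the supremum. Hong [8] gave a simpler proof of a bound on the mean, but for nonlattice processing times with bounded mean residual life, which forces an exponential tail. These bounds do not identify the exponent above. Aghajani and Ramanan [1] proved convergence of the steady-state laws under smoothness and higher moment conditions.

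In this paper we reprove both main theorems of [5] using Doob's inequality, Chebyshev's inequality and the one-dimensional central limit theorem. The main observation is that a pooled renewal process is a sum, over $k$, of the empirical distribution functions of the $k$th renewal epochs. This gives its short-term fluctuations Gaussian tails, uniformly in $n$. It is then enough to inspect the process at the times $j^{3/2}$, which are sparse enough for Chebyshev's bounds to be summable. We also extend the lower bound to non-Poisson arrivals, a problem left open in [5]. We know of no earlier solution for general processing times.

Several ingredients are borrowed.

- Propositions 1 and 2, and the couplings behind them, are due to [5]. We give shorter proofs.
- Separating arrivals from services, and treating the arrivals by an exponential bound of Kingman's type [10], follows [11].
- Summing Chernoff bounds over a time grid is standard; see [4]. The use of a sparse grid comes from Rajchman's classical proof of the strong law of large numbers.
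- The martingale for an empirical distribution function is classical; see [13].

Section 2 states the results, and Sections 3 and 4 compare the queue with renewal processes. Section 5 contains the main estimate and proves tightness. Section 6 deduces the exponent, which completes the proof of the theorems of [5]. Section 7 treats general arrivals, and Section 8 concludes. The Appendix proves a classical variance formula.

## 2. Main results

Let $A$ and $S$ be strictly positive random variables with the same finite mean. We choose the time unit so that $\mathbb E A=\mathbb E S=1$; their variances are then $c_A^2$ and $c_S^2$. Fix $B>0$, put $\lambda_n=n-B\sqrt n$, and take $n$ large enough that $\lambda_n>0$.

The $n$th system is the first-come-first-serve (FCFS) queue with $n$ servers, i.i.d. inter-arrival times distributed as $A/\lambda_n$, and independent i.i.d. processing times distributed as $S$. We assume throughout:

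1. $\mathbb E A^2<\infty$ and $\mathbb E S^2<\infty$.
2. $c_A^2+c_S^2>0$.
3. For all large $n$, the number in system at time $t$ converges in distribution as $t\to\infty$ to a random variable $Q^n(\infty)$, whose law does not depend on the initial conditions.

These follow from the assumptions of [5], which also include $2+\varepsilon$ moments and $\mathbb P(S\le t)=O(t)$ as $t\downarrow0$. Write
$$L_n=n^{-1/2}\,(Q^n(\infty)-n)^+,\qquad \theta^*=\frac{2B}{c_A^2+c_S^2}.$$
The first two theorems are those of [5].

**Theorem 1.** *The sequence $\{L_n\}$ is tight.*

**Theorem 2.** *We have*
$$\limsup_{x\to\infty}x^{-1}\log\limsup_{n\to\infty}\mathbb P(L_n>x)\le-\theta^*. \tag{1}$$
*If $A$ is exponentially distributed, then*
$$\lim_{x\to\infty}x^{-1}\log\liminf_{n\to\infty}\mathbb P(L_n>x)=\lim_{x\to\infty}x^{-1}\log\limsup_{n\to\infty}\mathbb P(L_n>x)=-\theta^*. \tag{2}$$

The third removes the restriction on the arrivals. It is not needed for the other two.

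**Theorem 3.** *Equation (2) holds without the assumption that $A$ is exponential.*

## 3. Upper bound

Let $R(S)$ have density $\mathbb P(S>r)$ on $r>0$, and define $R(A)$ likewise. Let $N_1,N_2,\dots$ be independent equilibrium renewal processes: the first interval is distributed as $R(S)$ and the later ones as $S$. Put $D_n=N_1+\dots+N_n$. Let $A_n(t)$ be an independent equilibrium renewal process with intervals distributed as $A/\lambda_n$.

We use the standard fact that an equilibrium renewal process extends to a point process on $\mathbb R$ whose law is invariant under translation and reflection [2, 3]. In particular $\mathbb E N_1(t)=t$.

**Proposition 1.** *For $y\ge0$,*
$$\mathbb P(Q^n(\infty)-n>y)\le\mathbb P\Big(\sup_{t\ge0}\,\big(A_n(t)-D_n(t)\big)>y\Big).$$

We need two elementary facts about queues.

**Lemma 1.** *In an FCFS $n$-server queue, delete some jobs and move the arrivals of others earlier, keeping the order and the processing times of those that remain. Then no remaining job starts or departs later than before.*

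*Proof.* Let job $k$ arrive at time $a_k$ and have processing time $s_k$. It starts as soon as it has arrived and fewer than $n$ of its predecessors remain, that is, at time
$$b_k=\min\big\{t\ge a_k:\ \#\{j<k:\ b_j+s_j>t\}<n\big\}.$$
The right side cannot increase when predecessors are deleted, or when $a_k$ or the $b_j$ decrease. Induct on $k$. ∎

Call an infinite sequence of i.i.d. copies of $S$ a *stack*. By the *data* of a queue we mean its arrival times and the processing times of its initial jobs.

**Lemma 2.** *Take finitely many stacks, independent of each other and of the data. Suppose each job entering service takes the first unused entry of a stack, where the stack is chosen as a function of the data and the entries already taken. Then the entries, in the order taken, are i.i.d. copies of $S$ independent of the data. Hence the law of the queue does not depend on how the stacks are chosen.*

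*Proof.* Fix $m+1$ distinct positions in the stacks. The event that these are the first $m+1$ positions read, in this order, depends only on the data and the entries in the first $m$ positions. The entry in the last position is independent of all of these. Sum over the choices of positions. ∎

Let $\mathcal Q$ be the queue with arrival process $A_n$ that starts with $n$ jobs in service, having i.i.d. processing times distributed as $R(S)$, and with nobody waiting. Let $Q(t)$ be its number in system. At simultaneous events we handle arrivals first and then servers in order of index.

*Proof of Proposition 1.* Modify $\mathcal Q$ so that a dummy job arrives whenever a server would otherwise become idle. Dummy jobs never wait. Let $W(t)$ be the number of waiting jobs in the modified system. By Lemma 2 we may realize this system in either of two ways.

First use one stack for real jobs and another for dummy jobs. Real jobs start in order of arrival, so deleting the dummy jobs leaves a copy of $\mathcal Q$. Lemma 1 gives $(Q(t)-n)^+\le W(t)$.

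Next use one stack for each server. No server idles, so the completions at server $i$ form the process $N_i$. Let $s$ be the last time in $[0,t]$ at which a dummy job arrived, with $s=0$ if there is none. Nobody waits at time $s$, and each completion in $(s,t]$ admits a real job to service. Hence
$$W(t)=A_n(t)-A_n(s)-\big(D_n(t)-D_n(s)\big).$$
Bound the right side by its supremum over $s\in[0,t]$ and reflect time. This shows that $W(t)$, and therefore $(Q(t)-n)^+$, is stochastically at most $\sup_{u\ge0}(A_n(u)-D_n(u))$. Let $t\to\infty$. The probabilities converge because $Q(t)$ is integer valued. ∎

## 4. Lower bound

**Proposition 2.** *Suppose $A$ is exponential, and let $Z_n$ be Poisson with mean $\lambda_n$. For $t,y\ge0$,*
$$\mathbb P(Q^n(\infty)-n>y)\ge\mathbb P(Z_n\ge n)\,\mathbb P\big(A_n(t)-D_n(t)>y\big).$$

*Proof.* Realize $\mathcal Q$ with one stack for each server. Idling only delays a server's completions, so server $i$ completes at most $N_i(t)$ jobs by time $t$. Thus
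$$Q(t)-n\ge A_n(t)-D_n(t). \tag{3}$$

Now extend the arrivals to all of $\mathbb R$, with i.i.d. processing times attached. Let $Q_u(t)$ be the number in system at time $t$ when only the jobs arriving after time $-u$ are admitted. By stationarity and assumption 3, $Q_u(t)$ converges in distribution to $Q^n(\infty)$ as $u\to\infty$.

Call a job with arrival time $a$ and processing time $s$ *old* if $a\le0<a+s$. By the marking and mapping theorems for Poisson processes, the values $a+s$ of the old jobs form a Poisson process of intensity $\lambda_n\mathbb P(S>r)\,dr$ on $(0,\infty)$. So the number of old jobs may be taken to be $Z_n$.

On $\{Z_n\ge n\}$, choose $n$ old jobs uniformly at random, and delete all other jobs arriving by time $0$. The chosen jobs now start on arrival. Their remaining times at time $0$ are i.i.d. copies of $R(S)$, independent of the later input. Conditionally on $\{Z_n\ge n\}$, the reduced system is therefore a copy of $\mathcal Q$ from time $0$ on.

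For all sufficiently large $u$, every chosen job arrives after $-u$, and Lemma 1 gives $Q_u(t)\ge Q(t)$. Fatou's lemma and (3) finish the proof. ∎

## 5. Tightness and proof of Theorem 1

We obtain tightness from a tail bound that already has the correct exponent. Below, $C$ and $c$ denote positive constants that may change from line to line but never depend on $n$, $x$ or $j$.

**Proposition 3.** *For each $\theta\in(0,\theta^*)$ there is a $C$ such that, for all $x\ge0$,*
$$\limsup_{n\to\infty}\mathbb P(L_n>x)\le C(1+x)e^{-\theta x}.$$

Define
$$X_n(t)=n^{-1/2}\big(nt-D_n(t)\big),\qquad v(t)=\operatorname{Var}N_1(t).$$
The process $X_n$ has stationary increments. For fixed $t$, the variable $X_n(t)$ is a normalized sum of $n$ i.i.d. centered variables with variance $v(t)$. We use the classical formula
$$\lim_{t\to\infty}v(t)/t=c_S^2, \tag{4}$$
which is proved in the Appendix. We first bound the fluctuations of $X_n$ over an interval.

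**Lemma 3.** *There is a $c>0$, depending only on the law of $S$, such that for all $n\ge1$ and $u,y\ge0$,*
$$\mathbb P\Big(\sup_{0\le t\le u}X_n(t)>y\Big)\le2\exp\Big(-\frac{cy^2}{(1+u)^2}\Big).$$

*Proof.* For a random variable $U\ge0$, let $\|U\|=\inf\{r>0:\mathbb E e^{U^2/r^2}\le2\}$. This Orlicz norm is monotone, and it is countably subadditive by Jensen's inequality. By Markov's inequality, $\|U\|\le r$ implies $\mathbb P(U>y)\le2e^{-y^2/r^2}$.

Choose $h\in(0,\frac12]$ with $\mathbb P(S\le h)\le\frac12$. Let $\tau_{ik}$ be the $k$th point of $N_i$, let $F_k$ be its distribution function, and put $H_k(t)=\#\{i\le n:\tau_{ik}\le t\}$. Since $\sum_kH_k(t)=D_n(t)$ and $\sum_kF_k(t)=t$,
$$\sup_{t\le h}X_n(t)\le\sum_{k\ge1}U_k,\qquad U_k=n^{-1/2}\sup_{t\le h}\big(nF_k(t)-H_k(t)\big)\ge0.$$

Fix $k$ and put $p=F_k(h)$. The density of $R(S)$ is at most $1$, so $p\le h\,\mathbb P(S\le h)^{k-1}\le2^{-k}$. Each process $\mathbf 1\{\tau_{ik}>t\}/\mathbb P(\tau_{ik}>t)$ is a martingale on $[0,h]$, and these processes are independent for different $i$. Centering and summing them shows that
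$$M(t)=\frac{nF_k(t)-H_k(t)}{\sqrt n\,(1-F_k(t))}$$
is a martingale, and clearly $U_k\le\sup_{t\le h}M(t)$.

The variable $H_k(h)$ is binomial with parameters $n$ and $p$. So for $r\ge0$ and $w=r/(\sqrt n(1-p))$,
$$\mathbb E e^{rM(h)}\le\exp\big(np(e^{-w}-1+w)\big)\le\exp(npw^2/2)\le\exp(2^{1-k}r^2).$$
Doob's inequality for $e^{rM}$ with $r=2^{k-2}y$ gives $\mathbb P(U_k>y)\le\exp(-2^{k-3}y^2)$. Hence $\mathbb E\exp(2^{k-4}U_k^2)\le2$, that is, $\|U_k\|\le4\cdot2^{-k/2}$. Summing over $k$ gives $\|\sup_{t\le h}X_n(t)\|\le10$.

Finally, cover $[0,u]$ by at most $(1+u)/h$ consecutive intervals of length $h$. By stationary increments, $\|\sup_{t\le u}X_n(t)\|\le10(1+u)/h$. Take $c=h^2/100$. ∎

The next lemma passes to the infinite horizon.

**Lemma 4.** *Let $\theta>0$ and $b>\theta c_S^2/2$, and put $Y_n=\sup_{t\ge0}(X_n(t)-bt)$. There is a $C$ such that $\limsup_n\mathbb P(Y_n>x)\le Ce^{-\theta x}$ for all real $x$.*

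*Proof.* We may assume $x\ge1$. Choose $\gamma\in(0,1)$ with $\gamma^2b>\theta c_S^2/2$. For $j\ge0$ set
$$t_j=j^{3/2},\qquad z_j=x+bt_j.$$
If $Y_n>x$, then $X_n$ exceeds $z_j$ somewhere in $[t_j,t_{j+1}]$ for some $j$. Therefore
$$\mathbb P(Y_n>x)\le\sum_{j\ge0}\mathbb P\big(X_n(t_j)>\gamma z_j\big)+\sum_{j\ge0}\mathbb P\Big(\sup_{t\le t_{j+1}-t_j}X_n(t)>(1-\gamma)z_j\Big). \tag{5}$$

We have $1+t_{j+1}-t_j\le C(1+t_j^{1/3})\le Cz_j^{1/3}$. By Lemma 3, the $j$th term of the second sum is at most $2\exp(-cz_j^{4/3})\le Ce^{-\theta z_j}$. So the second sum is at most $Ce^{-\theta x}$ for every $n$.

In the first sum, the term $j=0$ vanishes. For $j\ge1$, Chebyshev's inequality and (4) bound the $j$th term by $v(t_j)/(\gamma bt_j)^2\le Cj^{-3/2}$, uniformly in $n$. By dominated convergence we may let $n\to\infty$ term by term.

By the central limit theorem, $X_n(t_j)$ converges in distribution to a centered normal variable with variance $v(t_j)$, possibly zero. The Chernoff bound with parameter $\theta/\gamma$ shows that the limit of the first sum is at most
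$$\sum_{j\ge0}\exp\Big(-\theta z_j+\frac{\theta^2v(t_j)}{2\gamma^2}\Big)=e^{-\theta x}\sum_{j\ge0}\exp\Big(-\theta\Big[bt_j-\frac{\theta v(t_j)}{2\gamma^2}\Big]\Big).$$
The last series does not involve $x$, and it converges by (4) and the choice of $\gamma$. ∎

The arrivals need only the usual exponential bound for a random walk.

**Lemma 5.** *Let $\theta>0$ and $a>\theta c_A^2/2$, and put $Y_n'=\sup_{t\ge0}\big(n^{-1/2}(A_n(t)-\lambda_nt)-at\big)$. Then $\limsup_n\mathbb P(Y_n'>x)\le e^{-\theta x}$ for all real $x$.*

*Proof.* Let $\eta_j/\lambda_n$ be the time between arrivals $j$ and $j+1$, so that the $\eta_j$ are i.i.d. copies of $A$. The supremum may be restricted to time $0$ and the arrival times. Since $\lambda_n\le n$,
$$\sqrt n\,Y_n'\le1+\sup_{k\ge0}\sum_{j=1}^k\xi_j,\qquad \xi_j=1-(1+an^{-1/2})\eta_j.$$
As $A$ is nonnegative with finite variance, $\log\mathbb E e^{-uA}=-u+c_A^2u^2/2+o(u^2)$ as $u\downarrow0$. Hence
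$$n\log\mathbb E e^{\theta\xi_1/\sqrt n}\longrightarrow-a\theta+c_A^2\theta^2/2<0.$$
For large $n$, the sequence $\exp(\theta n^{-1/2}\sum_{j\le k}\xi_j)$ is thus a positive supermartingale starting at $1$. The maximal inequality gives $\mathbb P(Y_n'>x)\le\exp(-\theta(x-n^{-1/2}))$. ∎

*Proof of Proposition 3.* Since $\theta<\theta^*$, we can write $B=a+b$ with $a>\theta c_A^2/2$ and $b>\theta c_S^2/2$. Then
$$n^{-1/2}\big(A_n(t)-D_n(t)\big)=\big[X_n(t)-bt\big]+\big[n^{-1/2}(A_n(t)-\lambda_nt)-at\big].$$
By Proposition 1, $\mathbb P(L_n>x)\le\mathbb P(Y_n+Y_n'>x)$. The variables $Y_n$ and $Y_n'$ are nonnegative and independent. Splitting according to the value of $j=\min(\lfloor Y_n\rfloor,\lceil x\rceil)$ gives
$$\mathbb P(Y_n+Y_n'>x)\le\sum_{j=0}^{\lceil x\rceil}\mathbb P(Y_n>j-1)\,\mathbb P(Y_n'>x-j-1).$$
By Lemmas 4 and 5, each term has upper limit at most $Ce^{-\theta x}$. ∎

*Proof of Theorem 1.* Each $L_n$ is finite, and the bound in Proposition 3 tends to $0$ as $x\to\infty$. ∎

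## 6. Large deviation results and proof of Theorem 2

Let $\bar\Phi$ be the standard normal tail function, so that $\log\bar\Phi(z)\sim-z^2/2$ as $z\to\infty$. Put $\sigma^2(t)=c_A^2t+v(t)$. By (4), $\sigma^2(x/B)\sim2x/\theta^*$. So for each $\kappa>0$,
$$\lim_{x\to\infty}x^{-1}\log\bar\Phi\Big(\frac{2\kappa x}{\sigma(x/B)}\Big)=-\kappa^2\theta^*. \tag{6}$$

*Proof of Theorem 2.* Letting $\theta\uparrow\theta^*$ in Proposition 3 gives (1).

Now let $A$ be exponential. By the central limit theorem, $\mathbb P(Z_n\ge n)\to\bar\Phi(B)$, and $n^{-1/2}(A_n(t)-D_n(t))$ is asymptotically normal with mean $-Bt$ and variance $\sigma^2(t)$. Proposition 2 with $t=x/B$ and $y=x\sqrt n$ gives
$$\liminf_{n\to\infty}\mathbb P(L_n>x)\ge\bar\Phi(B)\,\bar\Phi\Big(\frac{2x}{\sigma(x/B)}\Big).$$
Together with (6) and (1), this proves (2). ∎

## 7. General arrivals and proof of Theorem 3

The proof of Proposition 2 uses the Poisson assumption only to produce the $n$ initial jobs. For general arrivals we move the past arrivals back to the points of a slightly slower Poisson process. To bound the chance that this is impossible we use Kingman's heavy traffic theorem for random walks ([9]; see [2, Section X.7]).

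**Theorem 4 (Kingman).** *For each $n$, let $\xi_{n,1},\xi_{n,2},\dots$ be i.i.d. with mean $-m_n<0$, where $m_n\to0$. Suppose the $\xi_{n,1}^2$ are uniformly integrable and $\xi_{n,1}$ converges in distribution to a law with variance $s^2>0$. Then for $y>0$,*
$$\mathbb P\Big(m_n\sup_{k\ge0}\sum_{j=1}^k\xi_{n,j}>y\Big)\longrightarrow e^{-2y/s^2}.$$

*Proof of Theorem 3.* Fix $\varepsilon,K>0$, and fix $x$ large enough that $\sigma(x/B)>0$. Put
$$t=x/B,\qquad\delta=2\varepsilon x/\sqrt n,\qquad\nu=\lambda_n/(1+Kn^{-1/2}),$$
and take $n$ large enough that $\delta<t$. Extend the arrivals to a stationary process on $\mathbb R$ and define $Q_u(t)$ as in Section 4. Let $\alpha_0>\alpha_1>\cdots$ be the arrival times in $(-\infty,\delta]$. Let $\pi_0>\pi_1>\cdots$ be an independent Poisson process of rate $\nu$ on $(-\infty,0]$.

For every $k$, move the job arriving at $\alpha_k$ to $\pi_k$. The new input before time $0$ is a marked Poisson process, independent of the input after time $\delta$. The number $Z$ of its old jobs is Poisson with mean $\nu$. On $\{Z\ge n\}$, keep $n$ old jobs and all jobs arriving after $\delta$, as in the proof of Proposition 2. The reduced system has the initial conditions of $\mathcal Q$. The argument for (3) applies to it, with a number of arrivals in $(0,t]$ distributed as $A_n(t-\delta)$.

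On the event $G=\{\pi_k\le\alpha_k\text{ for all }k\}$, no job has been moved later. Lemma 1 then shows that, for large $u$, $Q_u(t)$ is at least the number in the reduced system at time $t$. Hence
$$\mathbb P(L_n>x)\ge\mathbb P(Z\ge n)\,\mathbb P\big(A_n(t-\delta)-D_n(t)>x\sqrt n\big)-\mathbb P(G^c). \tag{7}$$

To estimate the last term, write $\lambda_n(\delta-\alpha_k)=\eta_0+\dots+\eta_k$ and $-\nu\pi_k=e_0+\dots+e_k$. Here $\eta_0$ is distributed as $R(A)$, the other $\eta_j$ are distributed as $A$, the $e_j$ are standard exponentials, and all are independent. On $G^c$,
$$\eta_0+\sup_{k\ge0}\sum_{j=1}^k\big(\eta_j-(1+Kn^{-1/2})e_j\big)>\lambda_n\delta.$$
Theorem 4 applies to this walk with $m_n=K/\sqrt n$ and $s^2=1+c_A^2$. Since $\lambda_n\delta/\sqrt n\to2\varepsilon x$ and $\eta_0/\sqrt n\to0$ in probability,
$$\limsup_{n\to\infty}\mathbb P(G^c)\le\exp\big(-4K\varepsilon x/(1+c_A^2)\big).$$

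Next, $\nu=n-(B+K)\sqrt n+O(1)$, so $\mathbb P(Z\ge n)\to\bar\Phi(B+K)$. By the central limit theorems for renewal processes and for i.i.d. sums, $n^{-1/2}(A_n(t-\delta)-D_n(t))$ is asymptotically normal with mean $-x-2\varepsilon x$ and variance $\sigma^2(t)$. Thus (7) gives
$$\liminf_{n\to\infty}\mathbb P(L_n>x)\ge\bar\Phi(B+K)\,\bar\Phi\Big(\frac{2(1+\varepsilon)x}{\sigma(x/B)}\Big)-\exp\Big(-\frac{4K\varepsilon x}{1+c_A^2}\Big).$$

Choose $K$ so that $4K\varepsilon/(1+c_A^2)>(1+\varepsilon)^2\theta^*$. By (6), the subtracted term is negligible as $x\to\infty$, and
$$\liminf_{x\to\infty}x^{-1}\log\liminf_{n\to\infty}\mathbb P(L_n>x)\ge-(1+\varepsilon)^2\theta^*.$$
Let $\varepsilon\downarrow0$ and combine with (1). ∎

## 8. Conclusion

Tightness and the sharp upper bound on the tail both follow from the union bound (5). With the two lower bounds, this identifies the exponent $-2B/(c_A^2+c_S^2)$ conjectured in [6] for all inter-arrival and processing distributions satisfying assumptions 1–3.

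The argument does not show that $L_n$ converges in distribution, and it does not replace the explicit finite-$n$ bounds of [8, 11]. It would be interesting to know whether the decomposition in Lemma 3 can improve the constants in [11]. Another question is whether the coupling of Section 7 removes the Poisson assumption from the heavy-tailed lower bound of [12].

## Appendix: Proof of (4)

Let $N_1$ have points $\tau_1=R$ and $\tau_{k+1}=\tau_k+S_k$, where $R$ is distributed as $R(S)$. Fix $t>0$ and define
$$V=\sum_{k\ge1}(S_k-1)\mathbf 1\{\tau_k\le t\},\qquad J=\sum_{k\ge1}(\tau_k+S_k-t)^+\mathbf 1\{\tau_k\le t\}.$$
The intervals $S_k$ with $\tau_k\le t$ have total length $t-\min(R,t)+J$. Therefore
$$t-N_1(t)=V+\min(R,t)-J.$$

Since $S_k$ is independent of $R,S_1,\dots,S_{k-1}$, the terms of $V$ are orthogonal, and $\mathbb E V^2=c_S^2\,\mathbb E N_1(t)=c_S^2t$.

Since $\mathbb E R=\mathbb E S^2/2<\infty$ and $\min(R,t)^2/t\le R$, dominated convergence gives $\mathbb E\min(R,t)^2=o(t)$.

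At most one term of $J$ is nonzero, and the points $\tau_k$ have Lebesgue measure as their mean measure. So
$$\mathbb E J^2=\int_0^t\mathbb E\big[((S-u)^+)^2\big]\,du=o(t).$$
The triangle inequality in $L^2$ now gives $\sqrt{v(t)}=c_S\sqrt t+o(\sqrt t)$. ∎
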